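\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ctrl}{\mathsf{Ctrl}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\DynSys}{\mathsf{DynSys}}
\newcommand{\etop}{((\mathsf{FinGraph}/C)_{\mathsf{et}})^{\mathsf{op}}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[\'Etale maps act by restriction]{\'Etale maps of networks act by
restriction.\\ A short proof of the DeVille--Lerman theorem}
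\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of DeVille and Lerman that \'etale maps
of colored graphs act functorially on groupoid invariant vector fields and
induce maps of dynamical systems. We identify an invariant family of control
systems with a single function on a set of multisets. An \'etale map then
gives an inclusion of such sets, and the functor is restriction of functions.
This removes the need to transport control systems, to check that the result
is invariant, and to check that transport respects composition. One
self-contained argument covers systems on manifolds, ordinary differential
equations and linear systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This note aims to prove the main theorem of DeVille and Lerman \cite{DL10}
with as little apparatus as possible. The theorem grew out of the groupoid
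formalism of Golubitsky, Stewart, Pivato and T\"or\"ok \cite{SGP,GST}, in which
nodes of a network that have isomorphic inputs obey the same law of motion. It
traces synchrony in such networks to a class of maps of graphs, called
\emph{\'etale} maps in \cite{DL10} and \emph{fibrations} in \cite{BV}.

The idea of our proof is visible in a small case. Let $g\colon\R^3\to\R$ be
smooth and symmetric in its last two arguments, and compare the systems
\begin{gather}
\dot x_1=g(x_1;x_2,x_3),\quad \dot x_2=g(x_2;x_1,x_2),\quad
\dot x_3=g(x_3;x_2,x_1),\label{eq:big}\\
\dot y_a=g(y_a;y_b,y_b),\quad \dot y_b=g(y_b;y_a,y_b).\label{eq:small}
\end{gather}
The map $(y_a,y_b)\mapsto(y_a,y_b,y_b)$ carries solutions of
\eqref{eq:small} to solutions of \eqref{eq:big}. To verify this one may match
the inputs of each node in \eqref{eq:big} with those of a node in
\eqref{eq:small}, and then undo the resulting permutations by the symmetry of
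$g$. Alternatively one may regard $g$ as a function of a state and a
\emph{multiset} of inputs. Then corresponding nodes evaluate the same function
at the same point, and there is nothing to undo.

In general a finite colored graph $\Gamma$ has a phase space $\PP\Gamma$ and a
vector space $\V(\Gamma)$ of groupoid invariant families of control systems,
one system for each node. Wiring together the members of a family $w$ produces
a vector field $S_\Gamma(w)$ on $\PP\Gamma$. The result in question, stated in
full as Theorem~\ref{thm:main}, is the following.

\begin{theorem*}[DeVille--Lerman]
The spaces $\V(\Gamma)$ form a contravariant functor on \'etale maps. If
$\varphi\colon\Gamma\to\Gamma'$ is \'etale and $w\in\V(\Gamma')$, then
$\PP\varphi\colon\PP\Gamma'\to\PP\Gamma$ intertwines the vector fields
$S_{\Gamma'}(w)$ and $S_\Gamma(\V(\varphi)w)$.
\end{theorem*}

The proof in \cite{DL10} (see \cite{DL15} for the published form of the
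theory) has four steps:
\begin{enumerate}
\item[(a)] transport the control systems from $\Gamma'$ to $\Gamma$ along
isomorphisms of input trees;
\item[(b)] show that the new family is invariant, by conjugating the arrows of
one groupoid into the other;
\item[(c)] check that transport respects composition;
\item[(d)] show that transport commutes with wiring.
\end{enumerate}
In \cite{DLman} the theory is simplified by dropping invariance, and Lerman
\cite{Lerman} derives that version from a theorem on double categories. To
recover the statement above from either paper one still needs (b). The
shortest argument for (d) that we know is the direct computation of Nijholt,
Rink and Sanders \cite[Theorem~4.3]{NRS}. It is written for vector spaces and
starts from response functions that are already given, and matched, on both
networks, so it does not construct the functor $\V$.

Here we show that $\V(\Gamma)$ is a space of functions on a set $L(\Gamma)$ of
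multiset data, and that an \'etale map $\Gamma\to\Gamma'$ forces
$L(\Gamma)\subset L(\Gamma')$. Steps (a), (b) and (c) are replaced by
restricting a function to a subset. Step (d) is a change of index in one
finite sum, and involves no identity between control systems. The only lemma
needed is that two finite lists define the same multiset exactly when one is a
reordering of the other.

The use of multisets is not ours. It is familiar from anonymous distributed
computing, where computations lift along fibrations (see Boldi and Vigna
\cite{BV}), and from graph neural networks \cite{XHLJ}. For coupled cell
networks the closest idea is that of the \emph{oracle components} of Sequeira,
Aguiar and Hespanha \cite{SAH}, which are response functions defined
independently of any particular network. The change of index in (d) is
present, in some form, in all the proofs cited above. What we add is the
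description of $\V$ as a functor of restrictions, which we have not seen in
the literature.

\subsection{Structure of paper}
Section~\ref{sec:defs} recalls the definitions of \cite{DL10}; no result of
that paper is used. Section~\ref{sec:main} states the theorem and proves it,
the whole proof being Subsections~\ref{sec:profiles} and~\ref{sec:proof}. In
Section~\ref{sec:cor} we read off the theorems of \cite{DL10} on equivalent
groupoids and on group invariance.

\section{Groupoid invariant vector fields on colored graphs}\label{sec:defs}

\subsection{Graphs and their phase spaces}
Graphs are directed and may have loops and multiple edges. We write $\Gamma_0$
for the nodes of a graph $\Gamma$, and $s(e)$, $t(e)$ for the source and
target of an edge $e$. We put $\In(a)=t^{-1}(a)$. Throughout we fix a graph
$C$ of colors, possibly infinite, and a manifold $\cP(k)$ for each $k\in C_0$.

\begin{definition}
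A \emph{colored graph} is a finite graph $\Gamma$ with a map of graphs
$c\colon\Gamma\to C$. A map of colored graphs
$\varphi\colon\Gamma\to\Gamma'$ is a map of graphs that preserves colors. It
is \emph{\'etale} if it restricts to a bijection
$\varphi_a\colon\In(a)\to\In(\varphi(a))$ for every node $a$. Colored graphs
and \'etale maps form the category $(\mathsf{FinGraph}/C)_{\mathsf{et}}$.
\end{definition}

\begin{definition}
Write $M_a=\cP(c(a))$. The \emph{phase space} of $\Gamma$ is
$\PP\Gamma=\prod_{a\in\Gamma_0}M_a$. A map $\varphi\colon\Gamma\to\Gamma'$ of
colored graphs gives a smooth map $\PP\varphi\colon\PP\Gamma'\to\PP\Gamma$.
This map and its differential are
\begin{equation}\label{eq:P}
(\PP\varphi(x))_a=x_{\varphi(a)},\qquad (d\PP\varphi(v))_a=v_{\varphi(a)},
\end{equation}
where a vector tangent to a product is written as the tuple of its components.
The first formula makes $\PP$ a contravariant functor.
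\end{definition}

\subsection{Input trees and their control systems}

\begin{definition}
The \emph{input tree} $I(a)$ has a root of color $c(a)$ and, for each
$e\in\In(a)$, a leaf of color $c(s(e))$ joined to the root by an edge of color
$c(e)$. Thus a point of its phase space is a pair
\[
(m,u)\in\PP I(a)=M_a\times\prod_{e\in\In(a)}M_{s(e)}.
\]
\end{definition}

Let $a$ and $b$ be nodes, possibly of different colored graphs. An isomorphism
$\sigma\colon I(a)\to I(b)$ matches the roots, and the color of an edge
determines that of its source. So $\sigma$ amounts to an equality $c(a)=c(b)$
together with a color preserving bijection $\sigma\colon\In(a)\to\In(b)$. It
induces the diffeomorphism
\[
\PP\sigma\colon\PP I(b)\to\PP I(a),\qquad
(m,u)\mapsto\bigl(m,(u_{\sigma(e)})_{e\in\In(a)}\bigr).
\]
In particular, for an \'etale map $\varphi$ each $\varphi_a$ is an isomorphism
$I(a)\to I(\varphi(a))$.

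\begin{definition}
The vector space $\Ctrl(I(a))$ of \emph{control systems} is defined in one of
three settings, those of \cite[Sections~4, 2 and~3]{DL10} respectively.
\begin{enumerate}
\item[(M)] It consists of all smooth maps $F\colon\PP I(a)\to TM_a$ with
$F(m,u)\in T_mM_a$.
\item[(E)] Each $\cP(k)$ is a finite dimensional vector space, and we admit
only the systems $F(m,u)=g(u)\in M_a\simeq T_mM_a$ with $g$
smooth.\footnote{For a node without inputs, \cite{DL10} admits only $g=0$ in
this setting. Property \eqref{eq:R} holds with either convention.}
\item[(L)] As in (E), with $g$ linear.
\end{enumerate}
\end{definition}

Permuting the inputs of a map affects neither smoothness nor linearity. So in
all three settings, for every isomorphism $\sigma\colon I(a)\to I(b)$,
\begin{equation}\label{eq:R}
F\in\Ctrl(I(a))\iff F\circ\PP\sigma\in\Ctrl(I(b)).
\end{equation}
This property lets us treat the three settings together.

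\subsection{Virtual and actual vector fields}
The input trees of $\Gamma$ and their isomorphisms form a groupoid
$G(\Gamma)$, which acts on control systems by $F\mapsto F\circ\PP\sigma$.

\begin{definition}
The space $\V(\Gamma)$ of \emph{virtual groupoid invariant vector fields} is
the limit of this representation. Explicitly, it consists of the families
$w=(w_a)_{a\in\Gamma_0}$ with $w_a\in\Ctrl(I(a))$ such that
\begin{equation}\label{eq:inv}
w_b=w_a\circ\PP\sigma\qquad\text{for all }\sigma\colon I(a)\to I(b)
\text{ in }G(\Gamma).
\end{equation}
Such a family defines a vector field $S_\Gamma(w)$ on $\PP\Gamma$ by
\begin{equation}\label{eq:S}
\bigl(S_\Gamma(w)(x)\bigr)_a=w_a\bigl(x_a,(x_{s(e)})_{e\in\In(a)}\bigr).
\end{equation}
\end{definition}

Let $\DynSys$ be the category whose objects are manifolds equipped with a
vector field, and whose morphisms $(M,X)\to(N,Y)$ are the smooth maps $h$ with
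$dh\circ X=Y\circ h$. In setting (E) the manifolds are taken to be vector
spaces, and in setting (L) the vector fields and maps are also taken to be
linear. The functor $U$ sends $(M,X)$ to $M$.

\section{\'Etale maps and maps of dynamical systems}\label{sec:main}

\subsection{The main theorem}
The three parts below are the results of Subsections 2.10--2.12, 3.3--3.4 and
4.4--4.5 of \cite{DL10} that make up its main theorem.

\begin{theorem}\label{thm:main}
The following hold in each of the settings \textup{(M)}, \textup{(E)} and
\textup{(L)}.
\begin{enumerate}
\item For every \'etale map $\varphi\colon\Gamma\to\Gamma'$ there is a unique
linear map $\V(\varphi)\colon\V(\Gamma')\to\V(\Gamma)$ with
\begin{equation}\label{eq:V}
(\V(\varphi)w)_a\circ\PP\varphi_a=w_{\varphi(a)}
\qquad(w\in\V(\Gamma'),\ a\in\Gamma_0).
\end{equation}
These maps make $\V$ a functor $\etop\to\Vect$.
\item For every such $\varphi$ and every $w\in\V(\Gamma')$,
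\[
d\PP\varphi\circ S_{\Gamma'}(w)=S_\Gamma(\V(\varphi)w)\circ\PP\varphi.
\]
\item Let $\pi\colon\cV\to\etop$ be the category of elements of $\V$. Its
objects are pairs $(\Gamma,w)$ with $w\in\V(\Gamma)$, and a morphism
$(\Gamma',w)\to(\Gamma,v)$ is an \'etale map $\varphi\colon\Gamma\to\Gamma'$
with $\V(\varphi)w=v$. Then
\[
(\Gamma,w)\mapsto(\PP\Gamma,S_\Gamma(w)),\qquad\varphi\mapsto\PP\varphi
\]
is a functor $S\colon\cV\to\DynSys$, and $U\circ S=\PP\circ\pi$.
\end{enumerate}
\end{theorem}

We begin by rewriting the definition of $\V(\Gamma)$.

\subsection{An invariant family is a function of profiles}\label{sec:profiles}
We write a finite multiset as a formal sum of symbols $[\,\cdot\,]$, one for
each of its members.

\begin{definition}
The \emph{profile} of a point $(m,u)\in\PP I(a)$ is the triple
\[
p_a(m,u)=\Bigl(c(a),\ m,\ \sum_{e\in\In(a)}[\,c(e),u_e\,]\Bigr).
\]
Let $L_a$ be the image of $p_a$, and let $L(\Gamma)=\bigcup_{a\in\Gamma_0}L_a$.
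A function $f$ that assigns to each profile $(k,m,\mu)$ in its domain a vector
in $T_m\cP(k)$ is \emph{admissible at $a$} if it is defined on $L_a$ and
$f\circ p_a\in\Ctrl(I(a))$.
\end{definition}

A profile records colors and states but not the names of nodes or edges. Hence
profiles arising from different graphs can be compared.

\begin{lemma}\label{lem}
Let $a$ and $b$ be nodes of any two colored graphs, and let $y\in\PP I(a)$,
$z\in\PP I(b)$. Then $p_a(y)=p_b(z)$ if and only if $y=\PP\sigma(z)$ for some
isomorphism $\sigma\colon I(a)\to I(b)$.
\end{lemma}

\begin{proof}
Write $y=(m,u)$ and $z=(m',u')$. Two finite families have the same multiset of
values exactly when they differ by a bijection of their index sets. So both
conditions say that $c(a)=c(b)$, that $m=m'$, and that some bijection
$\sigma\colon\In(a)\to\In(b)$ satisfies
$(c(e),u_e)=(c(\sigma(e)),u'_{\sigma(e)})$ for all $e$.
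\end{proof}

In particular $p_b=p_a\circ\PP\sigma$ for every isomorphism
$\sigma\colon I(a)\to I(b)$. Since $\PP\sigma$ is a bijection, \eqref{eq:R}
gives:
\begin{equation}\label{eq:same}
\text{if }I(a)\simeq I(b),\text{ then }L_a=L_b,\text{ and admissibility at $a$
and at $b$ are equivalent.}
\end{equation}

By the lemma, condition \eqref{eq:inv} says precisely that $w_a(y)=w_b(z)$
whenever $p_a(y)=p_b(z)$. This is the condition for there to be a function $f$
on $L(\Gamma)$, necessarily unique, with $w_a=f\circ p_a$ for all $a$. We may
therefore make the linear identification
\begin{equation}\label{eq:key}
\V(\Gamma)=\{\text{functions on $L(\Gamma)$ that are admissible at every node
of $\Gamma$}\}.
\end{equation}

\subsection{The functor $\V$ is restriction}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Since $\varphi$ is \'etale, $I(a)\simeq I(\varphi(a))$ for every node $a$
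of $\Gamma$. By \eqref{eq:same}, $L(\Gamma)\subset L(\Gamma')$ and each
$f\in\V(\Gamma')$ is admissible at every node of $\Gamma$. Put
\[
\V(\varphi)f=f|_{L(\Gamma)}.
\]
Restriction is linear and functorial. Equation \eqref{eq:V} holds because
$p_a\circ\PP\varphi_a=p_{\varphi(a)}$, and it determines $\V(\varphi)$ because
$\PP\varphi_a$ is onto.

(2) Let $f\in\V(\Gamma')$, $x\in\PP\Gamma'$ and $a\in\Gamma_0$. By
\eqref{eq:P} and \eqref{eq:S}, the $a$-th components of
$S_\Gamma(\V(\varphi)f)(\PP\varphi(x))$ and of
$d\PP\varphi(S_{\Gamma'}(f)(x))$ are the values of $f$ at
\[
\Bigl(c(a),\ x_{\varphi(a)},\ \sum_{e\in\In(a)}[\,c(e),x_{\varphi(s(e))}\,]\Bigr)
\quad\text{and}\quad
\Bigl(c(\varphi(a)),\ x_{\varphi(a)},\
\sum_{e'\in\In(\varphi(a))}[\,c(e'),x_{s(e')}\,]\Bigr),
\]
respectively. The map $\varphi$ preserves colors and sources and is a
bijection $\In(a)\to\In(\varphi(a))$. So the substitution $e'=\varphi(e)$ shows
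that these are the same profile.

(3) By (2), $S$ takes morphisms to morphisms; in setting (L) the formulas
\eqref{eq:P} and \eqref{eq:S} are linear, as required. It preserves identities
and composites because $\PP$ does, and $U\circ S=\PP\circ\pi$ by definition.
\end{proof}

\subsection{An example}
Take setting (M), with one color of node, one color of edge, and phase space
$\R$ at every node. We omit colors from the notation. Let $\Gamma$ be the
graph of the system \eqref{eq:big}. Let $\Gamma'$ be the graph of
\eqref{eq:small}, enlarged by a node $q$ whose only input is an edge from $a$.
Then
\[
L(\Gamma)=\{(m,[u]+[v])\mid m,u,v\in\R\},\qquad
L(\Gamma')=L(\Gamma)\sqcup\{(m,[u])\mid m,u\in\R\}.
\]
An element of $\V(\Gamma')$ is thus a pair of smooth functions $g(m;u,v)$ and
$h(m;u)$, with $g$ symmetric in $u$ and $v$. Its vector field is
\eqref{eq:small} together with $\dot y_q=h(y_q;y_a)$.

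Two \'etale maps $\Gamma\to\Gamma'$ send $1\mapsto a$ and $2,3\mapsto b$. They
differ in how they match the two inputs of $1$ with the two parallel edges
into $a$, and neither is injective or surjective. Both induce the restriction
$(g,h)\mapsto g$ and the map of dynamical systems
$(y_a,y_b,y_q)\mapsto(y_a,y_b,y_b)$.

\begin{remark}
The set $L(\Gamma')$ contains profiles that no state of $\Gamma'$ realizes. In
the example the vector field on $\PP\Gamma'$ involves only the values
$g(m;u,u)$ and $g(m;u,m)$, which is why $S_{\Gamma'}$ is not injective. The
unrealized profiles must be kept: the vector field on $\PP\Gamma$ involves
every value of $g$.
\end{remark}

\section{Invariants of groupoids and of groups}\label{sec:cor}

\subsection{The structure of $\V(\Gamma)$}
In \cite{DL10} the next two statements are deduced from a theorem on limits
along equivalences of categories, proved in Section~6 of that paper. Both are
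immediate from \eqref{eq:key}.

\begin{corollary}
Let $\varphi\colon\Gamma\to\Gamma'$ be \'etale, and suppose that every input
tree of $\Gamma'$ is isomorphic to some $I(\varphi(a))$. Then $\V(\varphi)$ is
an isomorphism.
\end{corollary}

\begin{proof}
The two graphs have the same input trees up to isomorphism. By \eqref{eq:same}
and \eqref{eq:key}, $\V(\Gamma)$ and $\V(\Gamma')$ are the same space of
functions, and $\V(\varphi)$ is the identity.
\end{proof}

\begin{corollary}
If $I(a_1),\dots,I(a_n)$ represent the distinct isomorphism classes of input
trees of $\Gamma$, then
\[
\V(\Gamma)\simeq\prod_{i=1}^n\Ctrl(I(a_i))^{\Aut(I(a_i))}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem}, $L(\Gamma)$ is the disjoint union of the sets $L_{a_i}$,
and the fibers of $p_{a_i}$ are the orbits of $\Aut(I(a_i))$. By
\eqref{eq:same} it suffices to test admissibility at the nodes $a_i$.
\end{proof}

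\subsection{Symmetries}
The restriction $\V(\varphi)$ depends on $\Gamma$ and $\Gamma'$ but not on
$\varphi$. This gives the following statement, proved for automorphisms in
\cite[Section~5]{DL10}. Its extension to all self-fibrations is the starting
point of \cite{NRS}.

\begin{corollary}
If $\varphi\colon\Gamma\to\Gamma$ is \'etale, then $\PP\varphi$ intertwines
$S_\Gamma(w)$ with itself for every $w\in\V(\Gamma)$. In particular
$S_\Gamma(w)$ is invariant under the automorphism group of the colored graph
$\Gamma$.
\end{corollary}

\begin{proof}
Restriction from $L(\Gamma)$ to $L(\Gamma)$ is the identity. Now apply
Theorem~\ref{thm:main}(2).
\end{proof}

\begin{thebibliography}{10}

\bibitem{DL10}
R.~E.~L. DeVille and E.~Lerman.
\newblock Dynamics on networks I. Combinatorial categories of modular
continuous-time systems.
\newblock arXiv:1008.5359, 2010.

\bibitem{SGP}
I.~Stewart, M.~Golubitsky, and M.~Pivato.
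\newblock Symmetry groupoids and patterns of synchrony in coupled cell
networks.
\newblock {\em SIAM J. Appl. Dyn. Syst.}, 2(4):609--646, 2003.

\bibitem{GST}
M.~Golubitsky, I.~Stewart, and A.~T\"or\"ok.
\newblock Patterns of synchrony in coupled cell networks with multiple arrows.
\newblock {\em SIAM J. Appl. Dyn. Syst.}, 4(1):78--100, 2005.

\bibitem{BV}
P.~Boldi and S.~Vigna.
\newblock Fibrations of graphs.
\newblock {\em Discrete Math.}, 243(1--3):21--66, 2002.

\bibitem{DL15}
L.~DeVille and E.~Lerman.
\newblock Modular dynamical systems on networks.
\newblock {\em J. Eur. Math. Soc.}, 17(12):2977--3013, 2015.

\bibitem{DLman}
L.~DeVille and E.~Lerman.
\newblock Dynamics on networks of manifolds.
\newblock {\em SIGMA}, 11:022, 21 pages, 2015.

\bibitem{Lerman}
E.~Lerman.
\newblock Networks of open systems.
\newblock arXiv:1705.04814, 2017.

\bibitem{NRS}
E.~Nijholt, B.~Rink, and J.~Sanders.
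\newblock Graph fibrations and symmetries of network dynamics.
\newblock arXiv:1410.6021, 2014.

\bibitem{XHLJ}
K.~Xu, W.~Hu, J.~Leskovec, and S.~Jegelka.
\newblock How powerful are graph neural networks?
\newblock In {\em International Conference on Learning Representations}, 2019.

\bibitem{SAH}
P.~M. Sequeira, A.~P. Aguiar, and J.~Hespanha.
\newblock Commutative monoid formalism for weighted coupled cell networks and
invariant synchrony patterns.
\newblock arXiv:2108.11991, 2021.

\end{thebibliography}
\end{document}
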